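# Which abelian Sylow subgroups force a skew brace to be supersoluble?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballester-Bolinches, Esteban-Romero, Ferrara, Pérez-Calabuig and Trombetti proved that a finite skew brace is supersoluble if its additive and multiplicative Sylow subgroups are cyclic. Damele removed the multiplicative hypothesis. We determine exactly which abelian $p$-groups can replace the cyclic groups in Damele's theorem, for every prime $p$. For $p\ge5$ they are the groups with pairwise distinct invariants, and non-abelian regular $p$-groups of these types may also be used. The answers for $p=2$ and $p=3$ are different. At odd primes there is no bound on the rank.

## 1. Introduction

All groups and skew braces considered are finite. A skew brace $(B,+,\circ)$ is *supersoluble* if it has a chain of ideals from $0$ to $B$ whose factors have prime order.

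### Previous results

By [1, Theorem 3.8], $B$ is supersoluble if all Sylow subgroups of both $(B,+)$ and $(B,\circ)$ are cyclic. This covers skew braces of square-free order. The strongest extension I know is due to Damele [4, Theorem B]: it suffices that the Sylow subgroups of $(B,+)$ be cyclic. The corresponding hypothesis on $(B,\circ)$ suffices in odd order [4], but not in general [5].

In a complementary direction, Ferrara, Trombetti and Tsang [8, Theorem 6.1] determined the integers $n$ for which all skew braces of order $n$ are supersoluble. These integers are cube-free.

### New results

The abelian group $C_{p^{e_1}}\times\dots\times C_{p^{e_r}}$, with $1\le e_1\le\dots\le e_r$, has *type* $(e_1,\dots,e_r)$, and the $e_i$ are its *invariants*. Regular $p$-groups in the sense of P. Hall also have a type (see §2). They include all $p$-groups of class less than $p$.

**Definition.** A type $(e_1,\dots,e_r)$ is *$p$-admissible* if $e_1<\dots<e_r$ and the following additional condition holds.

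| Prime | Additional condition |
|---|---|
| $p\ge5$ | none |
| $p=3$ | $e_{i+1}-e_i\ge2$ for all $i\ge2$ |
| $p=2$ | $r\le1$, or $r=2$ and $e_2-e_1\ge2$ |

**Theorem A.** *Let $B$ be a finite skew brace. Suppose that, for each prime $p$, a Sylow $p$-subgroup of $(B,+)$ is abelian if $p\le3$, is regular (for example abelian) if $p\ge5$, and has $p$-admissible type. Then $B$ is supersoluble.*

**Theorem B.** *Let $P$ be an abelian $p$-group whose type is not $p$-admissible. There is a non-supersoluble finite skew brace whose additive Sylow $p$-subgroup is isomorphic to $P$ and whose other additive Sylow subgroups are cyclic.*

Damele's theorem, and hence [1, Theorem 3.8], is contained in the case $r\le1$ of Theorem A. By Theorem B, no further abelian $p$-group can be added to the list of permitted Sylow subgroups, for any $p$. Non-abelian Sylow $2$- and $3$-subgroups are not treated here.

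A supersoluble skew brace with nilpotent additive group has finite multipermutation level, and one of prime-power order is centrally nilpotent [1, Theorems 3.27 and 3.7]. This gives the following.

**Corollary.** *If $B$ is as in Theorem A and $(B,+)$ is nilpotent, then $B$ has finite multipermutation level. If $|B|$ is a prime power, then $B$ is centrally nilpotent.*

For example, for $p\ge5$ and any $r$, every brace with additive group $C_p\times C_{p^2}\times\dots\times C_{p^r}$ is centrally nilpotent.

### Method

Comparing multiplicative $p$-th powers with additive multiples is a known technique when $p$ is large relative to the rank or the composition length [2, 7, 12]. We remove this restriction by making the comparison modulo a suitable filtration. It is the analogue, for the map $x\mapsto px$, of the monodromy filtration of a nilpotent operator [6, §1.6]. Its symmetry allows it to be recovered from the multiplicative group. The primes $2$ and $3$ require further arguments.

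## 2. Background

We use the basic theory of skew braces from [9]. The formula $\lambda_g(x)=-g+g\circ x$ defines a homomorphism $\lambda\colon(B,\circ)\to\operatorname{Aut}(B,+)$, and
$$x^{\circ n}=x+\lambda_x(x)+\dots+\lambda_x^{n-1}(x).$$

A *left ideal* is a $\lambda$-invariant additive subgroup $L$. It is a multiplicative subgroup, and $g\circ L=g+L$. An *ideal* is a left ideal that is normal in both groups. In particular, if $P$ is an ideal of $B$, then a characteristic subgroup of $(P,+)$ is an ideal of $B$ as soon as it is normal in $(B,\circ)$.

A $p$-group is *regular* if, for all $x,y$, the elements $(xy)^p$ and $x^py^p$ differ by a product of $p$-th powers of elements of $\langle x,y\rangle'$. Subgroups and quotients of regular groups are regular. We need three classical facts from [11].

**(G1)** [11, III.10] Let $P$ be a regular $p$-group, written additively. The sets $p^hP=\{p^hx:x\in P\}$ and $\Omega_h=\{x:p^hx=0\}$ are subgroups, and $|p^hP|=|P:\Omega_h|$. There is a unique abelian $p$-group with the same orders $|\Omega_h|$ for all $h$. Its type is called the type of $P$.

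**(G2)** (Hall–Petrescu, [11, III.9.4]) In any group,
$$x^py^p=(xy)^pc_2^{\binom p2}\cdots c_{p-1}^{\binom p{p-1}}c_p\qquad\text{with }c_i\in\gamma_i(\langle x,y\rangle).$$

**(G3)** (Wielandt, [11, IV.8.1]) If a Sylow $p$-subgroup $P$ of $A$ is regular, then the largest $p$-quotients of $A$ and $N_A(P)$ are isomorphic.

## 3. The filtration

**Lemma 1.** *Let $P$ be a regular $p$-group, written additively, with pairwise distinct invariants. Let $E$ be the set of invariants. There are characteristic subgroups $W_j\supseteq W_{j+1}$ $(j\in\mathbb Z)$, equal to $P$ for $j\ll0$ and to $0$ for $j\gg0$, with the following properties. Write $V_j=W_j/W_{j+1}$, and write $[x]_j$ for the class of $x\in W_j$.*

*(a) Every automorphism of $P$ of $p$-power order acts trivially on every $V_j$.*

*(b) The $V_j$ are elementary abelian, $pW_j\subseteq W_{j+2}$, and $x\mapsto px$ induces linear maps $N\colon V_j\to V_{j+2}$.*

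*(c) The space $V=\bigoplus_jV_j$ has a basis $\{N^hu_e:e\in E,\ 0\le h<e\}$, where $u_e\in V_{1-e}$ and $N^eu_e=0$. Each basis vector spans an $\operatorname{Aut}(P)$-invariant line. The map $N^m\colon V_{-m}\to V_m$ is bijective for all $m\ge0$.*

*(d) The subgroups $K_{j,t}=\{x\in W_j:N^t[x]_j=0\}$, for $t\ge0$, refine the filtration to a characteristic series with factors of order $1$ or $p$.*

*(e) Suppose $P$ is abelian and $\alpha$ is an automorphism of $p$-power order. Then $\alpha-1$ induces linear maps $D\colon V_j\to V_{j+1}$ commuting with $N$, and $Du_e\in\langle u_{e-1},Nu_{e+1}\rangle$. Here $u_f=0$ for $f\notin E$.*

*Proof.* For $h,k\ge0$ put
$$X(h,k)=p^hP\cap\Omega_k=p^h\Omega_{h+k}.$$
By (G1), this is a characteristic subgroup of order $|\Omega_{h+k}|/|\Omega_h|$. For $k\ge1$ put
$$Q(h,k)=X(h,k)\big/\bigl(X(h+1,k)+X(h,k-1)\bigr).$$
The two subgroups in the denominator intersect in $X(h+1,k-1)$. Hence, with $e=h+k$,
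$$|Q(h,k)|=\frac{|\Omega_e|^2}{|\Omega_{e-1}|\,|\Omega_{e+1}|}=\begin{cases}p&\text{if }e\in E,\\1&\text{otherwise.}\end{cases}$$

Define
$$W_j=\sum_{h\ge0,\ k\ge1,\ h-k+1\ge j}X(h,k).$$
An automorphism of $p$-power order acts trivially on each $Q(h,k)$. The group $V_j$ is generated by the images of the $Q(h,k)$ with $h-k+1=j$, which proves (a).

Applying (a) to inner automorphisms shows that $V_j$ is abelian. So there are surjections
$$\bigoplus_{h-k+1=j}Q(h,k)\longrightarrow V_j.\tag{1}$$
Each $e\in E$ contributes exactly $e$ non-trivial groups $Q(h,k)$. Thus $\prod|Q(h,k)|=|P|=\prod|V_j|$, and every map (1) is an isomorphism.

We have $pX(h,k)=X(h+1,k-1)$. The regular group $W_j/W_{j+2}$ is therefore generated by elements of order dividing $p$, so $pW_j\subseteq W_{j+2}$ by (G1). For $x,y\in W_j$ we have $\langle x,y\rangle'\subseteq W_{j+1}$. Regularity then gives $p(x+y)\equiv px+py \pmod{W_{j+3}}$, which proves (b).

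Under (1), $N$ maps $Q(h,k)$ onto $Q(h+1,k-1)$ if $k\ge2$, and it kills $Q(h,1)$. Choosing a generator $u_e$ of $Q(0,e)$ gives the basis in (c). The vectors $u_e,Nu_e,\dots,N^{e-1}u_e$ have degrees $1-e,3-e,\dots,e-1$. These degrees are symmetric about $0$, so $N^m\colon V_{-m}\to V_m$ is bijective.

At most one basis vector of $V_j$ is killed by $N^t$ but not by $N^{t-1}$, because the equations $1-e+2h=j$ and $e-h=t$ determine $e$ and $h$. This proves (d).

Finally, (e) follows from (a) and the inclusion $(\alpha-1)X(0,e)\subseteq X(1,e)+X(0,e-1)$. ∎

## 4. Odd primes

**Proposition 2.** *Let $p$ be odd, and let $P$ be an ideal of a finite skew brace $B$. Suppose $(P,+)$ is a regular $p$-group of $p$-admissible type, abelian if $p=3$. Then there is a chain of ideals of $B$ from $0$ to $P$ with factors of order $p$.*

The proof occupies this section. Apply Lemma 1 to $(P,+)$. For $x\in P$, the automorphism $\lambda_x$ has $p$-power order. By Lemma 1(a), the map $W_j\to V_j$ is therefore a homomorphism for $\circ$ as well as for $+$.

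### 4.1. Recovering the filtration multiplicatively

For $x\in W_j$, consider the identity
$$[x^{\circ p^t}]_{j+2t}=N^t[x]_j\qquad\text{for all }t\ge0.\tag{2}$$
It includes the assertion that $x^{\circ p^t}\in W_{j+2t}$. Call $j$ *good* if (2) holds for all $x\in W_j$.

**Step 1.** *Let $m\ge1$. If $-m$ is good and $W_{-m}$ and $W_{m+1}$ are ideals of $B$, then so are $W_{1-m}$ and $W_m$.*

Indeed, since $N^m\colon V_{-m}\to V_m$ is bijective,
$$W_{1-m}=\{x\in W_{-m}:x^{\circ p^m}\in W_{m+1}\},\qquad W_m=\{x^{\circ p^m}:x\in W_{-m}\}\circ W_{m+1}.$$
Both sets are invariant under conjugation in $(B,\circ)$.

**Step 2.** *If all the $W_i$ are ideals and $j$ is good, then all the $K_{j,t}$ are ideals.*

Indeed, $K_{j,t}=\{x\in W_j:x^{\circ p^t}\in W_{j+2t+1}\}$.

For large $m$ we have $W_{-m}=P$ and $W_{m+1}=0$. Hence, if every $j$ is good, Proposition 2 follows from Step 1 by descending induction, together with Step 2 and Lemma 1(d).

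### 4.2. The case $p\ge5$

Let $x\in W_j$ and $\alpha=\lambda_x|_P$. Work in the group $(P,+)\rtimes\langle\alpha\rangle$, written multiplicatively. In this group, the element $x^{\circ p}$ is $(x\alpha)^p\alpha^{-p}$.

By Lemma 1(a), $\gamma_i(\langle x,\alpha\rangle)\subseteq W_{j+i-1}$ for $i\ge2$. Apply (G2) with $y=\alpha$. For $2\le i<p$, the term $c_i^{\binom pi}$ lies in $pW_{j+1}\subseteq W_{j+3}$. The last term $c_p$ lies in $W_{j+p-1}\subseteq W_{j+3}$. Thus
$$x^{\circ p}\equiv px\pmod{W_{j+3}}.$$
Iterating gives (2), so every $j$ is good. This proves Proposition 2 for $p\ge5$.

### 4.3. A lemma on ideals of order $p^2$

**Lemma 3.** *Let $p$ be odd, and let $I\subseteq R$ be ideals of a skew brace $B$. Suppose that $(R,+)$ is an abelian $p$-group, that $(I,+)\cong C_p\times C_p$, and that $\lambda(R)$ acts non-trivially on $I$. Then the line $L\subset I$ fixed by $\lambda(R)$ is normal in $(B,\circ)$.*

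*Proof.* Let $y\in L$. If $\lambda_y$ were non-trivial on $I$, then $(\lambda_y-1)I=L$ would contain $-y$. This would give $y\circ z=z$ for some $z\in I$, which is impossible as $y\ne0$. So $L$ lies in the kernel of the $\lambda$-action of $(B,\circ)$ on $I$. If $I$ is not contained in this kernel, then $L$ is the intersection of $I$ with it, and we are done.

We may thus assume that the two operations agree on $I$. For $x\in R$, let $\mu_x(y)=x\circ y\circ x^{-1}$. This is a unipotent linear map of $I$. Put $\rho_x=\lambda_x\mu_x^{-1}\in\operatorname{SL}(I)$. From $y\circ x=x\circ\mu_x^{-1}(y)$ we get
$$\rho_x(y)=y+\lambda_y(x)-x\qquad(y\in I).\tag{3}$$
Hence $\rho_{-x}=2-\rho_x$. Taking determinants gives $1=5-2\operatorname{tr}\rho_x$, so $\operatorname{tr}\rho_x=2$.

Suppose $\lambda_x$ is non-trivial on $I$. In a basis beginning with a generator of $L$, it has matrix $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ with $s\ne0$. Then
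$$2=\operatorname{tr}(\lambda_x\mu_x^{-1})=2+s\,(\mu_x^{-1})_{21},$$
so $\mu_x$ preserves $L$. These elements $x$ form the complement of a proper subgroup of $(R,\circ)$, so they generate $(R,\circ)$. Thus $L$ is normal, and hence central, in the $p$-group $(R,\circ)$.

If $I$ is not central in $(R,\circ)$, then $L=I\cap Z(R,\circ)$. If $I$ is central, then $\rho_x=\lambda_x$ on $I$, and (3) gives $L=\{y\in I:\lambda_y|_R=1\}$. In both cases $L$ is normal in $(B,\circ)$. ∎

### 4.4. The case $p=3$

For $x\in P$, let $D_x$ be the map induced by $\lambda_x-1$ as in Lemma 1(e). Then $D_{x\circ y}=D_x+D_y$. Since $x^{\circ3}=3x+3(\lambda_x-1)x+(\lambda_x-1)^2x$, we have
$$[x^{\circ3}]_{j+2}=(N+D_x^2)[x]_j\qquad(x\in W_j).\tag{4}$$
If no two invariants are consecutive, then $D_x=0$ by Lemma 1(e). In that case every $j$ is good and we are done.

Otherwise, by admissibility, the two smallest invariants are $e$ and $e+1$, and all others are at least $e+3$. Put $u=u_{e+1}\in V_{-e}$ and $v=u_e\in V_{1-e}$. Write $V=S\oplus T$, where $S$ is spanned by the vectors $N^hu$ and $N^hv$, and $T$ is spanned by the other basis vectors. Lemma 1(e) gives
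$$D_xT=0,\qquad D_xu=a(x)v,\qquad D_xv=b(x)Nu,$$
where $a,b\colon(P,\circ)\to\mathbb F_3$ are homomorphisms. Thus $D_x^2=a(x)b(x)N$ on $S$.

The kernels of $a$ and $b$ are normal in $(B,\circ)$. Indeed, for $g\in B$ we have $D_{g\circ x\circ g^{-1}}=\lambda_gD_x\lambda_g^{-1}$, and $\lambda_g$ preserves each basis line.

Let
$$K=\{x\in W_{-e}:[x]_{-e}\in T\}.$$
This is a characteristic subgroup of $(P,+)$, of index $3$ in $W_{-e}$.

**Claim.** *$a(x)b(x)=0$ for all $x\in K$.*

Suppose not. Choose a counterexample $x\in K\cap W_j$ with $j$ as large as possible, so $j\ge-e$.

The $S$-component of $[x]_j$ does not involve the basis vector $u$. Since $a(x)b(x)\ne0$, it equals $D_x[g]_{j-1}$ for some $g\in W_{j-1}$. The vectors $u_f\in T$ have degree less than $-e$. So the $T$-component equals $N[w]_{j-2}$ for some $w\in W_{j-2}$ with $[w]_{j-2}\in T$.

Put $x'=x\circ(w^{\circ3})^{-1}$. Then $D_{x'}=D_x$, and (4) gives $[x']_j=D_x[g]_{j-1}$. With $z=-g$, we obtain
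$$z^{-1}\circ x'\circ z=\lambda_z^{-1}\bigl(x'+\lambda_{x'}(z)-z\bigr)\in W_{j+1}\subseteq K.$$
This element has the same values of $a$ and $b$ as $x$. That contradicts the choice of $j$ and proves the claim.

By (4), identity (2) holds whenever $[x]_j\in T$. So every $j<-e$ is good, and (2) holds for $j=-e$ and $x\in K$. By the claim and (4), every $j>-e$ is good. If $ab$ vanishes on all of $W_{-e}$, then $-e$ is also good and we are done.

Assume therefore that $a(x_0)b(x_0)\ne0$ for some $x_0\in W_{-e}$. Step 1 shows that $W_j$ is an ideal for $j\le-e$ and for $j\ge e+1$. We now show directly that $W_{1-e}$ and $W_e$ are ideals.

By the claim, $K\subseteq\ker a\cup\ker b$. A group is not the union of two proper subgroups, so $K\subseteq\ker\chi$ for some $\chi\in\{a,b\}$. Since $\chi(x_0)\neq0$, we get $K=W_{-e}\cap\ker\chi$, and $K$ is an ideal. As (2) holds on $K$, the following are also ideals:
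$$W_{1-e}=\{x\in K:x^{\circ3^e}\in W_{e+1}\},$$
$$Y:=\{y\in W_e:[y]_e\in T\}=\{x^{\circ3^e}:x\in K\}\circ W_{e+1}.$$

The map $N^{e-1}$ sends $V_{1-e}$ onto $V_{e-1}$, and it sends $V_{2-e}$ onto $V_e$. Thus $W_{e-1}$ is multiplicatively generated by $W_{e+1}$ and the elements $x^{\circ3^{e-1}}$ with $x\in W_{1-e}$. So $W_{e-1}$ is an ideal. Since $e-1$ is good,
$$Z:=K_{e-1,1}=\{y\in W_{e-1}:y^{\circ3}\in W_{e+2}\}$$
is an ideal too.

We have $Y\subset W_e\subset Z$ and $3Z\subseteq W_{e+1}\subseteq Y$. The factors $Z/W_e$ and $W_e/Y$ have order $3$, and are generated by $N^{e-1}v$ and $N^eu$ respectively. Moreover,
$$D_{x_0}N^{e-1}v=b(x_0)N^eu\notin T.$$
So $\lambda(P)$ acts non-trivially on $Z/Y\cong C_3\times C_3$, with fixed line $W_e/Y$. Lemma 3, applied in $B/Y$ with $R=P/Y$ and $I=Z/Y$, shows that $W_e$ is an ideal.

Step 1 now applies for $m=e-1,\dots,1$, so all the $W_j$ are ideals. Step 2 refines each $V_j$ with $j\ne-e$. To refine $V_{-e}$, use $K$, which has index $3$ in $W_{-e}$, and the ideals
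$$K\cap K_{-e,t}=\{x\in K:x^{\circ3^t}\in W_{-e+2t+1}\}.$$
This completes the proof of Proposition 2. ∎

## 5. The prime 2

**Proposition 4.** *A skew brace whose additive group is an abelian $2$-group of $2$-admissible type is supersoluble.*

*Proof.* Write $d_g=\lambda_g-1$. In rank two, the invariants differ by at least $2$. Hence $d_g$ is induced by a $2\times2$ integer matrix with even diagonal entries and with one off-diagonal entry divisible by $4$. The Cayley–Hamilton theorem gives
$$d_g^2=2a\,d_g+4b\qquad\text{for some integers }a,b\text{ depending on }g.\tag{5}$$
This also holds in the cyclic case, where $d_g$ is multiplication by an even integer.

We prove supersolubility for every skew brace $B$ that satisfies (5) and whose additive group is an abelian $2$-group of rank at most $2$. These hypotheses pass to quotients.

It suffices to show that $\ker\lambda\ne0$ whenever $B\ne0$. Indeed, $\ker\lambda$ is the socle of $B$, which is an ideal. If it is non-zero, the $2$-group $\lambda(B)$ fixes an element $t$ of order $2$ in it. Then $g\circ t=g+t=t\circ g$ for all $g$. So $\{0,t\}$ is an ideal, and induction applies.

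Suppose, then, that $\lambda$ is injective. Let $2^n$ be the additive exponent, with $n\ge1$.

Fix $g\in B$. By (5), $\lambda_g^2=1+2X$, where $X=(1+a)d_g+2b$ is nilpotent. For $l\ge1$, it follows that $1+\lambda_g^{2^l}=2(1+X_l)$ with $X_l\in X\mathbb Z[X]$. Thus, for $k\ge0$, we have $\prod_{l=1}^k(1+\lambda_g^{2^l})=2^kU$ for some additive automorphism $U$. The element $t=g^{\circ2^{k+1}}$ therefore satisfies
$$t=2^kU(2+d_g)g,\qquad \lambda_t-1=2^{k+1}UX.\tag{6}$$
We use (6) three times.

*First take $k=n-1$.* Then $\lambda_t=1$, so $t=0$ and $2^{n-1}d_g(g)=0$. Thus every $\lambda_g$ fixes the image of $g$ in $B/\Omega_{n-1}$, which is an $\mathbb F_2$-space of dimension at most $2$.

Suppose $\lambda(B)$ acts non-trivially on this space. Then the space has dimension $2$, and its fixed points form a line. The preimage of this line is a proper left ideal, and every $g$ outside it acts trivially on the space. These elements generate $(B,\circ)$, a contradiction. Hence
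$$2^{n-1}d_g=0\qquad\text{for all }g.\tag{7}$$
In particular, $n\ge2$.

*Next take $k=n-2$.* By (7) we have $2^{n-1}X=0$, so again $t=0$. That is, $2^{n-2}(1+\lambda_g)g=0$ for all $g$. Also $2^{n-1}(1+\lambda_g)=0$ by (7). Therefore
$$\lambda_g(2^{n-2}x)=-2^{n-2}x\qquad\text{whenever }g\in x+2B.$$
If $y\in2B$, then both $x$ and $x\circ y$ lie in $x+2B$. So $\lambda_y$ fixes $2^{n-2}x$. As $x$ is arbitrary,
$$2^{n-2}d_y=0\qquad\text{for all }y\in2B.\tag{8}$$
For $n=2$ this contradicts injectivity, so $n\ge3$.

*Finally take $k=n-3$ and $g=2z$*, where $z$ has additive order $2^n$. By (6) and (8),
$$t=2^{n-1}Uz\ne0,\qquad\lambda_t-1=2^{n-1}bU.$$
If $b$ is even, then $\lambda_t=1$. If $b$ is odd, then $t\circ z=t+z+t=z$. Either way $t=0$, a contradiction. ∎

## 6. Proof of Theorem A

Let $A=(B,+)$. By Lemma 1(d), each Sylow subgroup of $A$ has a characteristic series with factors of prime order.

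Let $q$ be the smallest prime dividing $|A|$, and let $Q$ be a Sylow $q$-subgroup. A $q'$-element of $N_A(Q)$ has order coprime to $q-1$. It therefore acts trivially on the factors of the series of $Q$, and by coprimality it centralizes $Q$. By the Schur–Zassenhaus theorem, $Q$ is a direct factor of $N_A(Q)$. So (G3) shows that $A$ has a normal $q$-complement.

Repeat this argument in the complement. We find that the Sylow subgroup $P$ for the largest prime $p$ dividing $|A|$ is characteristic in $A$. We also find that $A/P$ has a characteristic series whose factors have prime orders less than $p$.

In particular, $P$ is an additively normal left ideal. A coprimality argument, as in [5, §2], shows that it is an ideal. For $x\in P$, the automorphism $\lambda_x$ has $p$-power order. It acts trivially on the factors of the series of $A/P$, and hence on the $p'$-group $A/P$. Thus
$$x\circ g=x+\lambda_x(g)\in g+P=g\circ P\qquad(g\in B),$$
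so $P$ is normal in $(B,\circ)$.

If $p=2$, then $B=P$ and Proposition 4 applies. If $p$ is odd, Proposition 2 gives a chain of ideals of $B$ from $0$ to $P$ with factors of order $p$. The quotient $B/P$ satisfies the hypotheses of the theorem, so it is supersoluble by induction. Hence $B$ is supersoluble. ∎

## 7. Proof of Theorem B

An abelian $p$-group of non-admissible type has a direct factor of one of the following types:

1. $(e,e)$, for any $p$;
2. $(e,e+1)$, with $p=2$;
3. $(c,e,f)$, where $c\le e\le f$, with $p=2$;
4. $(c,e,e+1)$, where $c<e$, with $p=3$.

Supersolubility passes to quotients. So it suffices to treat these four types and then take a direct product with the trivial brace on a complementary factor.

### Type 1

The Galois ring of characteristic $p^e$ with residue field $\mathbb F_{p^2}$ has additive group $P$ of type $(e,e)$. Its Teichmüller units form a cyclic group of order $p^2-1$ acting irreducibly on $P/pP$. The group $P\rtimes C_{p^2-1}$ is not supersoluble, and neither is the trivial skew brace on it.

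### Type 2

The ring $R_e=\mathbb Z[i]/(1+i)^{2e+1}$ has additive type $(e,e+1)$. Let $\Gamma$ be the dihedral group of order $8$ generated by multiplication by $i$ and complex conjugation. It acts on $R_e$, and it acts faithfully on $R_1\cong C_2\times C_4$. Since $|\operatorname{Aut}(C_2\times C_4)|=8$, it induces every additive automorphism of $R_1$.

There is a non-supersoluble brace with additive group $C_2\times C_4$ [1, Example 3.24]. Put this structure on $R_1$. For $x\in R_e$ with image $\bar x\in R_1$, let $\lambda_x$ be the element of $\Gamma$ inducing $\lambda_{\bar x}$. Then $\lambda_{x+\lambda_x(y)}=\lambda_x\lambda_y$. So $x\circ y=x+\lambda_x(y)$ defines a brace on $R_e$. It maps onto $R_1$ and is therefore not supersoluble.

### A construction for types 3 and 4

We use a version of the quadratic-form construction of Hegedűs [10]; see also the asymmetric products of [3].

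Let $M$ be an abelian $p$-group, let $J\in\operatorname{Aut}(M)$ satisfy $J^p=1$, and let $C=\mathbb Z/p^c$. Let $q\colon M\to C$ be a $J$-invariant map such that
$$\langle w,v\rangle=q(w+v)-q(w)-q(v)$$
is biadditive. Let $H=M\rtimes C$, with product $(w,s)(w',s')=(w+J^sw',s+s')$, and let $P=M\oplus C$. Define
$$\lambda_{(w,s)}(v,r)=\bigl(J^sv,\ r+\langle w,J^sv\rangle\bigr),\qquad\pi(w,s)=\bigl(w,\ s+q(w)\bigr).$$
For $h,h'\in H$, substitution gives
$$\lambda_{hh'}=\lambda_h\lambda_{h'},\qquad\pi(hh')=\pi(h)+\lambda_h\pi(h').$$
Thus $\pi\colon H\to P$ is a bijective cocycle, and $\pi(h)\circ x=\pi(h)+\lambda_h(x)$ makes $P$ a brace.

### Type 3

Take
$$M=\mathbb Z/2^e\oplus\mathbb Z/2^f,\qquad J(m,n)=(n-m,n),\qquad q(m,n)=m(n-m)\bmod 2^c.$$
These maps are well defined because $c\le e\le f$, and they satisfy the conditions above.

Reduction modulo $2$ maps the resulting brace onto the one with $c=e=f=1$. In that brace $J\ne1$ and the form $\langle\ ,\ \rangle$ is non-degenerate, so $\lambda$ is injective. An ideal $\{0,t\}$ of order $2$ would satisfy $t\circ g=g\circ t=g+t$ for all $g$, and hence $\lambda_t=1$. So this quotient has no ideal of order $2$, and $P$ is not supersoluble.

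### Type 4

Let $\omega$ be a primitive complex cube root of unity, and put $\theta=1-\omega$. Take
$$M=\mathbb Z[\omega]/(\theta^{2e+1}),\qquad Jw=\omega w,\qquad q(w)=w\bar w\bmod3^c.$$
The group $M$ has type $(e,e+1)$. The map $q$ is well defined because $(\theta^{2e+1})\subseteq3^c\mathbb Z[\omega]$, and $\langle w,v\rangle=\operatorname{Tr}(w\bar v)$. We obtain a brace $P$ of type $(c,e,e+1)$. We now embed it with index $2$ in a non-supersoluble skew brace.

Put $k_s=(1-\omega^s)/\theta\in\mathbb Z[\omega]$. Define $\varphi\colon M\to C$ by $\varphi(m+n\omega)=m$. On representatives, $\varphi(v)=\operatorname{Tr}(\theta^{-1}\bar v)$. It follows that
$$k_{s+s'}=k_s+\omega^sk_{s'},\qquad\varphi(\omega^sv)-\varphi(v)=\langle k_s,\omega^sv\rangle.$$
Hence the maps
$$\mu(w,s)=(k_s-w,\ s),\qquad\tau(v,r)=(-v,\ r-\varphi(v))$$
are automorphisms of order $2$ of $H$ and $(P,+)$ respectively, and
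$$\tau\lambda_h\tau=\lambda_{\mu(h)}\qquad(h\in H).\tag{9}$$

Let $A=(P,+)\rtimes\{\pm1\}$, where $-1$ acts by inversion. Its holomorph contains every permutation
$$(x,\varepsilon)\mapsto(\alpha x+t_\varepsilon,\ \eta\varepsilon),\qquad\alpha\in\operatorname{Aut}(P,+),\quad t_{\pm1}\in P,\quad\eta=\pm1.$$

Write $f_h(x)=\pi(h)+\lambda_h(x)$. Let $h\in H$ act on $P\times\{1\}$ by $f_h$, and on $P\times\{-1\}$ by $\tau f_{\mu(h)}\tau$. By (9), these two affine maps have the same linear part, so $h$ acts as an element of $\operatorname{Hol}(A)$. The involution $\sigma(x,\varepsilon)=(\tau x,-\varepsilon)$ also lies in $\operatorname{Hol}(A)$, and $\sigma h\sigma=\mu(h)$.

The group $H$ acts regularly on each half of $A$, and $\sigma$ exchanges the halves. So $H\rtimes\langle\sigma\rangle$ is a regular subgroup of $\operatorname{Hol}(A)$. By [9, Theorem 4.2], it defines a skew brace $B$ with additive group $A$. The brace $P$ is an ideal of $B$, and multiplicative conjugation by $\sigma$ sends $\pi(h)$ to $\pi(\mu(h))$.

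Suppose $B$ is supersoluble. Intersecting a supersoluble series with $P$ gives an ideal $I$ of $B$ of index $3$ in $P$. The $3$-group $H$ acts trivially on $P/I$. Hence $I$ contains
$$(\lambda_{(1,0)}-1)(\omega,0)=(0,-1)\qquad\text{and}\qquad(\lambda_{(0,1)}-1)(v,0)=(-\theta v,0)\quad(v\in M).$$
Thus $I=\theta M\oplus C$. But $\pi(0,1)=(0,1)$ lies in $I$, whereas its conjugate
$$\pi(\mu(0,1))=\pi(1,1)=(1,2)$$
does not. This contradicts the normality of $I$ in $(B,\circ)$.

So $B$ is not supersoluble, and its additive Sylow subgroups are $P$ and $C_2$. This completes the proof of Theorem B. ∎
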